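\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\twr}{twr}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\N}{\mathbb{N}}
\newcounter{clm}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{clm}\noindent(\theclm) {\itshape #1}\par\medskip}

\title{Complete bipartite induced minors: the optimal zigzag parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chudnovsky, Hajebi and Spirkl proved that a graph with a large enough complete bipartite induced minor contains, as an induced subgraph, either $K_{r,r}$, a subdivided $r$-by-$r$ wall or its line graph, a large interrupted constellation, or a large $2r^2$-zigzagged constellation. They asked whether the zigzag parameter can be reduced to $1$. We prove that for every $r\geq 3$, the parameter $2r^2$ can be replaced by $r-1$, and by nothing smaller.

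We also estimate how large the induced minor has to be. For the optimal parameter, the answer is a tower of height $r+O(1)$. For the original parameter, one exponential is necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, and we identify a set of vertices with the subgraph it induces. A \emph{path in} a graph is always an induced path. Two disjoint vertex sets are \emph{anticomplete} if no edge joins them. An \emph{induced minor} is obtained by deleting vertices and contracting edges. A subdivision is \emph{proper} if every edge is subdivided at least once.

For $r\geq 3$, the \emph{wall} $W_{r\times r}$ is defined as follows. On the vertex set $[r]\times[2r]$, join $(i,j)$ to $(i,j+1)$, and also to $(i+1,j)$ when $i+j$ is even. Then delete the two vertices of degree one. This graph has $2r^2-2$ vertices and treewidth $r$, and it has the $r$-by-$r$ square grid as a minor.
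\medskip

A graph can have a large complete bipartite induced minor without containing a large complete bipartite graph, a subdivision of a large wall, or the line graph of one, as an induced subgraph. Examples were found by Pohoata \cite{pohoata}, Davies \cite{davies}, and Bonamy et al.\ \cite{bonamy}. Chudnovsky, Hajebi and Spirkl \cite{CHS} described the remaining obstructions in the following terms.

An \emph{$(s,l)$-constellation} is a graph $\mf c$ with a stable set $S_{\mf c}$ of size $s$ such that $\mf c\setminus S_{\mf c}$ has $l$ components, each a path containing a neighbor of every vertex of $S_{\mf c}$. The set of these paths is denoted by $\mc L_{\mf c}$. A constellation \emph{in} a graph $G$ is one that is an induced subgraph of $G$. A \emph{route} is a path in $\mf c$ with two distinct ends in $S_{\mf c}$ and no other vertex in $S_{\mf c}$. For $d,q\in\N$, the constellation is
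\begin{itemize}
\item \emph{$d$-ample} if every route has more than $d$ interior vertices (\emph{ample} means $1$-ample);
\item \emph{interrupted} if $S_{\mf c}$ can be ordered so that, whenever $x<y<z$, the vertex $z$ has a neighbor in every route from $x$ to $y$;
\item \emph{$q$-zigzagged} if $S_{\mf c}$ can be ordered so that, for every route $R$, fewer than $q$ of the vertices strictly between the ends of $R$ in this order have no neighbor in $R$.
\end{itemize}

\begin{theorem}[Chudnovsky, Hajebi and Spirkl {\cite[Theorem 2.3]{CHS}}]\label{thm:CHS}
Let $d,l,r,s\in\N$ and let $q=2r^2$. There exists $f\in\N$ such that every graph $G$ with a $K_{f,f}$ induced minor satisfies one of the following.
\begin{enumerate}[\rm(a)]
\item Some induced subgraph of $G$ is $K_{r,r}$, a subdivision of $W_{r\times r}$, or the line graph of a subdivision of $W_{r\times r}$.
\item Some $(s,l)$-constellation in $G$ is $d$-ample and interrupted.
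\item Some $(s,l)$-constellation in $G$ is $d$-ample and $q$-zigzagged.
\end{enumerate}
\end{theorem}

(In \cite{CHS} the sizes in (b) and (c) may differ. Taking maxima shows that the two forms are equivalent.) This theorem underlies the description of the induced obstructions to bounded pathwidth \cite{CHS18} and the forest induced minor theorem of Bonnet, Duhamel and Hickingbotham \cite{BDH}. Parts of it are used, with fixed parameters, in Hajebi's polynomial bounds for pathwidth \cite{hajebi}. To our knowledge, neither the value of $q$ nor the bound on $f$ has been improved since.

The value $2r^2$ comes from \cite[Theorem 2.1]{CHS}, where the exclusion of induced proper subdivisions of $K_{2t+2}$ leads to a $2t$-zigzagged outcome. It is asked in \cite[Section 3]{CHS} whether a $1$-zigzagged outcome can be obtained instead. Our main result answers this in the negative and identifies the best possible value.

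\begin{theorem}\label{thm:main}
Let $r\geq3$. Then Theorem~\ref{thm:CHS} holds with $q=r-1$. It fails for every $q\leq r-2$, whenever $l,s\geq 2r^2+2$.
\end{theorem}

Our second result concerns $f$. Let $F_{r,q}(d,l,s)$ be the least $f$ for which the conclusion of Theorem~\ref{thm:CHS} holds with the given $q$. Let $\twr_1(x)=x$ and $\twr_{j+1}(x)=2^{\twr_j(x)}$. The proof in \cite{CHS} applies Ramsey's theorem to subsets of size $2r^2+2$, so its bound is a tower of height at least quadratic in $r$.

\begin{theorem}\label{thm:bounds}
For every $r\geq3$ there exists $a\in\N$ such that the following hold for all $d\in\N$ and $l\geq s\geq a$.
\begin{enumerate}[\rm(a)]
\item $\twr_{r-2}(s/a)\leq F_{r,r-1}(d,l,s)\leq (dl)^a\twr_{r+1}(s^a)$.
\item $2^{\lfloor (s-2)/(2q)\rfloor}\leq F_{r,q}(d,l,s)\leq (dl)^a\,2^{s^a}$ for every $q\geq 2r^2$.
\end{enumerate}
The upper bounds hold for all $d,l\in\N$ and $s\geq2$.
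\end{theorem}

Thus Theorem~\ref{thm:CHS} needs just one exponential, while its optimal form needs a tower of height $r+O(1)$. We do not determine the exact height in (a), or the best power of $s$ in (b).

\section{Bandwidth and the main result}

The \emph{bandwidth} of a graph is the least $b$ for which the vertices can be listed as $v_1,v_2,\dots$ with $|i-j|\leq b$ for every edge $v_iv_j$. The \emph{topological bandwidth} is the least bandwidth of a subdivision; it is at least the treewidth. This is the parameter that governs the zigzagged outcome.

As in \cite{CHS}, a constellation $\mf b$ \emph{sits in} $\mf c$ if $S_{\mf b}\subseteq S_{\mf c}$, the members of $\mc L_{\mf b}$ are subpaths of distinct members of $\mc L_{\mf c}$, and $\mf b$ is an induced subgraph of $\mf c$.

\begin{theorem}\label{thm:upper}
Let $r\in\N$ and $2\leq b<t$, and let $H$ be a $t$-vertex graph of bandwidth at most $b$. There exists $a\in\N$ with the following property. Let $(q,j)$ be $(b-1,b+1)$ or $(t,2)$, let $d,l\in\N$ and $s\geq 2$, and let $f=(dl)^a\twr_j(s^a)$. Then every $(f,f)$-constellation $\mf c$ satisfies one of the following.
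\begin{enumerate}[\rm(a)]
\item Some induced subgraph of $\mf c$ is $K_{r,r}$ or a proper subdivision of $H$.
\item A $d$-ample $(s,l)$-constellation that is interrupted or $q$-zigzagged sits in $\mf c$.
\end{enumerate}
\end{theorem}

We may apply this to a subdivision of $H$ of least bandwidth. The next theorem shows that the resulting value of $q$ is optimal. It rules out all induced constellations, whether or not they sit in the given one.

\begin{theorem}\label{thm:lower}
Let $H$ have minimum degree at least three and topological bandwidth $b$ (so $b\geq3$). For every $n\in\N$, there is an $(n,n)$-constellation $\mf c$ of girth at least five such that
\begin{itemize}
\item no induced subgraph of $\mf c$ is a subdivision of $H$; and
\item no $(s,l)$-constellation in $\mf c$ with $l,s\geq2b^2+2$ is interrupted or $(b-2)$-zigzagged.
\end{itemize}
\end{theorem}

In particular, since $K_{2t+2}$ has topological bandwidth $2t+1$, the parameter $2t$ in \cite[Theorem 2.1]{CHS} cannot be lowered for any $t$.

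To pass from induced minors to constellations, we prove a polynomial version of \cite[Theorem 1.3]{CHS}, and we quote one lemma.

\begin{theorem}\label{thm:poly}
For every $r\geq3$ there exists $a\in\N$ such that, for all $k\geq2$, every graph with a $K_{k^a,k^a}$ induced minor has a $W_{r\times r}$ induced minor or an induced $(k,k)$-constellation.
\end{theorem}

\begin{lemma}[Aboulker, Adler, Kim, Sintiari and Trotignon {\cite[Lemma 3.6]{AAKST}}]\label{lem:AAKST}
For every $r$ there exists $\rho$ such that every graph with a $W_{\rho\times\rho}$ induced minor has an induced subgraph that is a subdivision of $W_{r\times r}$ or the line graph of one.
\end{lemma}

We will often use the inequality $\twr_j(x)^y\leq\twr_j(xy)$, valid for $j\geq2$ and $x,y\in\N$.

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the upper bounds in Theorem~\ref{thm:bounds}]
Listing the vertices column by column shows that $W_{r\times r}$ has bandwidth at most $r$. Apply Theorem~\ref{thm:poly} to the wall $W_{\rho\times\rho}$ of Lemma~\ref{lem:AAKST}, and then apply Theorem~\ref{thm:upper} with $H=W_{r\times r}$, $b=r$ and $t=2r^2-2$. This gives both upper bounds, and hence the first assertion of Theorem~\ref{thm:main}.

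The wall is a subdivision of a simple cubic graph $H_r$ of treewidth $r$. So $H_r$ has topological bandwidth exactly $r$. The graph given by Theorem~\ref{thm:lower} for $H_r$ has a $K_{n,n}$ induced minor, and its girth excludes $K_{r,r}$ and line graphs of subdivided walls. As $n$ is arbitrary, the second assertion follows.
\end{proof}

Section~\ref{sec:words} constructs the words behind our examples, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and the lower bounds in Theorem~\ref{thm:bounds}. Section~\ref{sec:sparse} collects sparsity tools. In Section~\ref{sec:layer} we find a weak form of the zigzagged outcome, called a layering, and in Section~\ref{sec:zig} we strengthen it. Theorems~\ref{thm:upper} and~\ref{thm:poly} are proved in Sections~\ref{sec:finish} and~\ref{sec:poly}.

\section{Crooked words}\label{sec:words}

As in \cite[Section 3]{CHS}, we encode paths by sequences. A \emph{word} is a finite non-empty sequence of \emph{letters}, and a \emph{factor} is a non-empty run of consecutive terms. Let $A(u)$ be the set of letters of a word $u$. We say that $u$ \emph{contains}, \emph{meets} or \emph{avoids} a set if $A(u)$ does, and we always count letters without multiplicity.

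For $X\subseteq A(u)$, let $\Gamma(u,X)$ be the graph on $X$ in which distinct $x,y$ are adjacent if some factor $v$ of $u$ has $A(v)\cap X=\{x,y\}$. Equivalently, $x$ and $y$ are consecutive somewhere once the letters outside $X$ are erased. Hence, for every factor $v$ meeting $X$, the set $A(v)\cap X$ is connected in $\Gamma(u,X)$.

Suppose that $X$ is linearly ordered. A \emph{hole} of a factor $v$ \emph{in $X$} is a letter of $X\setminus A(v)$ lying between two letters of $X\cap A(v)$. We call $X$ \emph{$q$-zigzagged in $u$} if every factor of $u$ has fewer than $q$ holes in $X$. We call $X$ \emph{interrupted in $u$} if, for all $x<y<z$ in $X$, every factor containing $x$ and $y$ contains $z$. Both properties pass to subsets of $X$. If $X$ is $q$-zigzagged in $u$, then $\Gamma(u,X)$ has bandwidth at most $q$.

Let $\mf c$ be an ample constellation, so that each vertex has at most one neighbor in $S_{\mf c}$. The \emph{word $w_P$} of a path $P$ in $\mf c\setminus S_{\mf c}$ lists these neighbors in order along $P$. For $L\in\mc L_{\mf c}$, the minimal factors of $w_L$ containing two letters $x,y$ are the words of the interiors of the routes from $x$ to $y$ through $L$. This gives the following.

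\begin{observation}\label{obs:dict}
An ample constellation $\mf c$ is interrupted, or $q$-zigzagged, with respect to an order of $S_{\mf c}$ if and only if $S_{\mf c}$ has the same property in $w_L$ for all $L\in\mc L_{\mf c}$. Moreover, $xy$ is an edge of $\Gamma(w_L,X)$ if and only if some route from $x$ to $y$ through $L$ is anticomplete to $X\setminus\{x,y\}$.
\end{observation}

We want a word whose factors have few holes, but in which every permitted set of holes reappears inside every factor. We build it by repeated refinement, in the spirit of the crooked chains of continuum theory \cite{bing} and of the zigzag sequence of \cite{CHS}, which has no holes.

Let $\mc D$ be a non-empty family of subsets of $[n]$ that is closed under taking subsets. Call $A\subseteq[n]$ \emph{admissible} if $A=\varnothing$ or $\{\min A,\dots,\max A\}\setminus A\in\mc D$.

\begin{lemma}\label{lem:crooked}
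There is a word $w$ with $A(w)=[n]$ such that every factor $u$ of $w$ satisfies the following.
\begin{enumerate}[\rm(a)]
\item $A(u)$ is admissible.
\item There is an admissible set $M\subseteq A(u)$ with $|A(u)\setminus M|\leq2$ such that every non-empty admissible subset of $M$ equals $A(v)$ for some factor $v$ of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{$j$-walk} is a sequence of admissible $j$-sets in which every two consecutive terms intersect in an admissible $(j-1)$-set. A \emph{step} is a pair of consecutive terms. A \emph{child} of an admissible set is an admissible subset with one element fewer. Deleting the least or the greatest element always gives a child.

\sta{\label{st:children} Let $A$ be admissible, with $|A|=j\geq2$, and let $C,C'$ be children of $A$, possibly equal. There is a $(j-1)$-walk from $C$ to $C'$ whose set of terms is the set of all children of $A$. It has at least one step.}

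Let $C_0=A\setminus\{\min A\}$. There is another child, namely $A\setminus\{\max A\}$. Every child $B\neq C_0$ meets $C_0$ in the admissible set $B\setminus\{\min B\}$. So we can step back and forth between $C_0$ and any other child. This proves \eqref{st:children}.
\medskip

We define a $j$-walk $\omega_j$ for $j=n,\dots,1$. The walk $\omega_n$ has the single term $[n]$. Given $\omega_j=(A_1,\dots,A_m)$ with $j\geq2$, choose for each $i$ a walk as in \eqref{st:children} through the children of $A_i$, starting at $A_{i-1}\cap A_i$ if $i>1$ and ending at $A_i\cap A_{i+1}$ if $i<m$. Call it the \emph{expansion} of the $i$th term. Concatenate the expansions, identifying the last term of each with the first term of the next, to obtain $\omega_{j-1}$. Finally, $\omega_1$ is a sequence of singletons, which we read as the word $w$. Note that $A(w)=[n]$.

Each step of $\omega_{j-1}$ lies in the expansion of exactly one term of $\omega_j$, its \emph{parent}. The parent is the union of the two terms of the step. Since every expansion has a step, the parents of the steps of a segment of $\omega_{j-1}$ with at least two terms form a segment of $\omega_j$ with the same union.

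Regard a factor $u$ as a segment $I_1$ of $\omega_1$. Pass to parents repeatedly, obtaining segments $I_j$ of $\omega_j$, until some $I_p$ has a single term. This term is $A(u)$. So (a) holds and $|A(u)|=p$.

For (b), take $M=\varnothing$ if $p\leq2$. Assume that $p\geq3$. Call a segment of $I_j$ \emph{internal} if it includes neither the first nor the last term of $I_j$.

\sta{\label{st:internal} For $j\geq2$, the expansions of the terms of an internal segment $J$ of $I_j$ form an internal segment of $I_{j-1}$ with the same union.}

Indeed, $I_{j-1}$ has a step whose parent comes before $J$, and a step whose parent comes after $J$. This proves \eqref{st:internal}.
\medskip

The union of $I_{p-2}$ has size $p$, so $I_{p-2}$ has at least three terms. Let $M$ be an internal one, and let $B\subseteq M$ be non-empty and admissible. We can get from $M$ to $B$ by repeatedly passing to a child. To do so, first delete least and greatest elements until they agree with those of $B$. Then delete the other elements outside $B$ in any order; the sets obtained are admissible because $\mc D$ is closed under taking subsets. By \eqref{st:internal}, it follows that $B$ is an internal term of $I_{|B|}$. By \eqref{st:internal} again, $B$ is the union of a segment of $I_1$.
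\end{proof}

\begin{lemma}\label{lem:generic}
Let $\alpha,k,n\in\N$, and let $\mc E$ be a family of $k$-subsets of $[n]$ such that every $\alpha$-subset of $[n]$ includes a member of $\mc E$. There is a word $w$ with $A(w)=[n]$ such that every factor $u$ satisfies the following.
\begin{enumerate}[\rm(a)]
\item The set of holes of $u$ in $[n]$ has size less than $k$ or belongs to $\mc E$.
\item No set $X\subseteq A(u)$ with $|X|\geq(k+1)(\alpha+2)+2$ is interrupted or $k$-zigzagged in $u$, however it is ordered.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:crooked} to the family $\mc D$ consisting of $\mc E$ and all sets of size less than $k$. Then (a) holds. Let $u$ and $X$ be as in (b), and let $M$ be given by Lemma~\ref{lem:crooked}(b). Since $M$ is a union of at most $k+1$ intervals, some interval $I\subseteq M$ contains $\alpha+2$ letters of $X$. So there is a $(k+2)$-set $Y\subseteq X\cap I$ whose $k$ middle elements form a member of $\mc E$.

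For $x<y$ in $Y$, the set $\{x,\dots,y\}\setminus(Y\setminus\{x,y\})$ is an admissible subset of $M$. Hence $\Gamma(u,Y)$ is complete. Now order $X$ in any way. The edge between the first and last letters of $Y$ gives a factor with at least $k$ holes. The edge between the first two letters of $Y$ gives a factor that contains them and avoids the third.
\end{proof}

\section{The parameter and the tower are both necessary}\label{sec:lower}

Given a word $w=w_1\cdots w_m$ with $n$ letters and an integer $\Delta\geq3$, we define an $(n,n)$-constellation $\mf c(w,\Delta)$ with stable set $S=A(w)$. Each of its $n$ paths has $(\Delta+1)m$ \emph{marked} vertices, including its ends, and consecutive marked vertices are at distance three along the path. Split the marked vertices of each path into $m$ consecutive \emph{blocks} of size $\Delta+1$, and join $w_i$ to every vertex of the $i$th block.

This constellation is ample and has girth at least five, and its vertices outside $S$ have degree at most three. The word of each path is $w$ with every term repeated. Such repetitions do not affect the sets of letters of factors, so we ignore them.

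\subsection{The parameter}

\begin{lemma}\label{lem:branch}
Let $H$ be a graph with all degrees between $3$ and $\Delta$. Let $W$ be an induced subgraph of $\mf c(w,\Delta)$ that is a subdivision of $H$, and let $T=V(W)\cap S$. Then all branch vertices of $W$ are in $T$. Moreover, suppressing the vertices of $W\setminus T$ gives a subdivision of $H$ that is a subgraph of $\Gamma(w,T)$.
\end{lemma}

\begin{proof}
Suppose that $p\notin S$ is a branch vertex. Then $p$ is marked and all three of its neighbors are in $W$, including its neighbor $x\in S$. Let $p'$ be a marked vertex next to $p$ in the same block. As $W$ has minimum degree at least two, the subpath from $p$ to $p'$ lies in $W$. Together with $x$, it forms a cycle on which only $x,p,p'$ can be branch vertices. Since $H$ is simple, $p'$ is a branch vertex. Repeating this, we find that the whole block is in $W$. So $x$ has degree more than $\Delta$ in $W$, a contradiction.

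Thus every vertex of $W\setminus T$ has degree two in $W$, and suppressing these vertices gives a subdivision of $H$. Each of its edges comes from a route that is anticomplete to the rest of $T$. Now apply Observation~\ref{obs:dict}.
\end{proof}

The paths of a constellation in $\mf c(w,\Delta)$ may pass through $S$. The next proof shows that this does not help.

\begin{lemma}\label{lem:noconst}
Let $\alpha,k,w$ be as in Lemma~\ref{lem:generic}, and let $l,s\geq2(k+1)(\alpha+3)+4$. Then no $(s,l)$-constellation $\mf b$ in $\mf c(w,\Delta)$ is interrupted or $k$-zigzagged.
\end{lemma}

\begin{proof}
Let $m=(k+1)(\alpha+2)+2$, so that $l,s>2(m+k)$. The vertices of $S_{\mf b}$ have degree at least four. Hence $S_{\mf b}\subseteq S$, and $\mf b$ is ample.

\sta{\label{st:clean} Some member of $\mc L_{\mf b}$ has a subpath that is disjoint from $S$ and contains neighbors of at least $m$ vertices of $S_{\mf b}$.}

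Suppose not. Let $T=V(\mf b)\cap S$ and fix $x\in S_{\mf b}$. For $P\in\mc L_{\mf b}$, let $P'$ be a component of $P\setminus S$ containing a neighbor of $x$. Since $s\geq m$, we have $P'\neq P$. So some $y_P\in P\cap S$ has a neighbor in $P'$. At most $m+1$ vertices of $T$ have a neighbor in $P'$: at most $m-1$ from $S_{\mf b}$ and at most two from $P$. Also, the word of $P'$ in $\mf c(w,\Delta)$ has at most $k$ holes in $[n]$. Therefore at most $m+k-1$ elements of $T$ lie strictly between $x$ and $y_P$. This leaves at most $2(m+k)<l$ possibilities for $y_P$. But the $l$ vertices $y_P$ are distinct. This proves \eqref{st:clean}.
\medskip

The subpath in \eqref{st:clean} corresponds to a factor $u$ of $w$ with $|A(u)\cap S_{\mf b}|\geq m$. If $\mf b$ were interrupted or $k$-zigzagged, then by Observation~\ref{obs:dict} the set $A(u)\cap S_{\mf b}$, suitably ordered, would have the same property in $u$. This contradicts Lemma~\ref{lem:generic}(b).
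\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $w$ be given by Lemma~\ref{lem:generic}, where $\alpha=k=b-2$ and $\mc E$ consists of all $k$-subsets of $[n]$. Let $\Delta$ be the maximum degree of $H$, and let $\mf c=\mf c(w,\Delta)$. Since $[n]$ is $(b-1)$-zigzagged in $w$, every graph $\Gamma(w,T)$ has bandwidth at most $b-1$, and so contains no subdivision of $H$. The first bullet follows from Lemma~\ref{lem:branch}. The second follows from Lemma~\ref{lem:noconst}, because $2(k+1)(\alpha+3)+4=2b^2+2$.
\end{proof}

\subsection{One exponential} The next lemma includes the lower bound in Theorem~\ref{thm:bounds}(b).

\begin{lemma}\label{lem:exp}
Let $d,q\in\N$, $r\geq3$, $l\geq4$ and $s\geq2$, and let $h=\lfloor(s-2)/(2q)\rfloor$. Then the conclusion of Theorem~\ref{thm:CHS} fails for this $q$ and $f=2^h$.
\end{lemma}

\begin{proof}
Let $u_0$ be a single letter, and let $u_{i+1}=u\,u'\,u$, where $u,u'$ are copies of $u_i$ with disjoint sets of letters. Then $u_i$ is a palindrome with $2^i$ letters.

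\sta{\label{st:tree} For every non-empty $T\subseteq A(u_i)$, the graph $\Gamma(u_i,T)$ is a tree of maximum degree at most $i$. All its vertices are within distance $i$ of the letter of $T$ that occurs first in $u_i$.}

We use induction on $i$. If $T$ meets only one of $A(u),A(u')$, then the graph is that of the corresponding copy. Otherwise, since $u$ and $u'$ are palindromes, it consists of the trees of the two copies and one edge joining their first letters. This proves \eqref{st:tree}.
\medskip

Let $G=\mf c(u_h,3)$. By \eqref{st:tree}, Lemma~\ref{lem:branch} and the girth of $G$, outcome (a) of Theorem~\ref{thm:CHS} fails. Let $\mf b$ be an $(s,l)$-constellation in $G$. As $l\geq4$, we have $S_{\mf b}\subseteq S$, and $\mf b$ is ample. Let $T=V(\mf b)\cap S$.

Traverse a path $P\in\mc L_{\mf b}$. At each vertex, record the vertex itself if it is in $T$, and otherwise its neighbor in $T$, if any. Consecutive records are equal or adjacent in the tree $\Gamma(u_h,T)$. So we obtain a walk in this tree with vertex set $S_{\mf b}\cup(P\cap S)$. Two such vertex sets intersect in $S_{\mf b}$, and hence $S_{\mf b}$ induces a subtree $J$. A walk that leaves $J$ can only return at the vertex where it left. It follows that the word $w_P$ of $P$ in $\mf b$ satisfies $\Gamma(w_P,S_{\mf b})=J$.

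If $\mf b$ is interrupted, then $J$ is a star, so $s-1\leq h$. If $\mf b$ is $q$-zigzagged, then $J$ has bandwidth at most $q$ and diameter at most $2h$, so $s-1\leq2hq$. Both contradict the choice of $h$.
\end{proof}

\subsection{The tower} We need two known results. The first is the lower bound for Ramsey numbers of tight paths versus cliques. It follows from the main theorem of \cite{MS} and the classical lower bounds for four-color Ramsey numbers quoted there.

\begin{theorem}[Mubayi and Suk \cite{MS}]\label{thm:MS}
For every $k\geq2$ there exists $\varepsilon>0$ such that, for all large $\alpha$, there are $n\geq\twr_{k-1}(\varepsilon\alpha)$ and a family $\mc E$ of $k$-subsets of $[n]$ with the following properties. Every $\alpha$-subset of $[n]$ includes a member of $\mc E$, and there are no $x_1<\dots<x_{k+3}$ with $\{x_i,\dots,x_{i+k-1}\}\in\mc E$ for all $i\in[4]$.
\end{theorem}

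The second is a case of the vertex-isoperimetric inequality for grids, whose extremal sets are filled diagonal by diagonal from a corner.

\begin{theorem}[see Bollob\'as and Leader \cite{BL}]\label{thm:iso}
If $L$ is a set of vertices of the $r$-by-$r$ square grid with $\binom{r-1}2<|L|<\binom{r+1}2$, then at least $r$ vertices outside $L$ have a neighbor in $L$.
\end{theorem}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:bounds}(a)]
For $r\leq4$ the bound follows from Lemma~\ref{lem:exp}. Let $r\geq5$ and let $l\geq s$ be large. Put $k=r-1$ and $\alpha=\lfloor s/(4r)\rfloor$. Take $n$ and $\mc E$ from Theorem~\ref{thm:MS} and $w$ from Lemma~\ref{lem:generic}, and let $G=\mf c(w,3)$. Then $G$ has a $K_{n,n}$ induced minor and girth at least five. By Lemma~\ref{lem:noconst}, no $(s,l)$-constellation in $G$ is interrupted or $(r-1)$-zigzagged. It remains to show that $G$ has no induced subdivision $W$ of $W_{r\times r}$.

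Suppose it has one, and let $T=V(W)\cap S=\{x_1<\dots<x_N\}$. By Lemma~\ref{lem:branch}, $W$ is a union of routes corresponding to edges of $\Gamma(w,T)$. Let $W_i$ consist of $x_1,\dots,x_i$ and the interiors of those routes that have an end among $x_1,\dots,x_i$. Fix branch sets of an $r$-by-$r$ grid minor of $W$, and let $L_i$ be the set of grid vertices whose branch sets lie in $W_i$.

The branch set of a non-corner vertex contains a vertex of degree three in $W$, so it meets $T$. If it lies in $W_i$ but not in $W_{i-1}$, it must therefore contain $x_i$. Hence the number of non-corner vertices in $L_i$ grows from $0$ to $r^2-4$ in steps of at most one. There are $2r-6\geq4$ integers strictly between $\binom{r-1}2$ and $\binom{r+1}2-4$. So Theorem~\ref{thm:iso} applies to $L_i$ for four consecutive values of $i$.

For each such $i$, there are $r$ branch sets that each contain a vertex outside $W_i$ with a neighbor in $W_i$. Every such vertex is some $x_j$ with $j>i$ that is adjacent in $\Gamma(w,T)$ to some $x_h$ with $h\leq i$. One of these $r$ vertices has $j\geq i+r$. So some factor of $w$ has $x_{i+1},\dots,x_{i+k}$ among its holes, and $\{x_{i+1},\dots,x_{i+k}\}\in\mc E$ by Lemma~\ref{lem:generic}(a). As this holds for four consecutive $i$, it contradicts the choice of $\mc E$.
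\end{proof}

\section{Sparse families and ampleness}\label{sec:sparse}

We turn to the upper bounds. Let $c\in\N$. A family $\mc F$ of subsets of a finite set $X$ is \emph{$c$-sparse} if, for every $Y\subseteq X$, at most $c|Y|$ two-element sets have the form $F\cap Y$ with $F\in\mc F$. This property is preserved by taking subfamilies, and by intersecting all members with a subset of $X$. A word $w$ is \emph{$c$-sparse} if the sets $A(v)$, over its factors $v$, form a $c$-sparse family; that is, if every $\Gamma(w,Y)$ has at most $c|Y|$ edges.

The \emph{VC-dimension} of $\mc F$ is the largest size of a set $Y$ all of whose subsets have the form $F\cap Y$. For a $c$-sparse family it is at most $2c+1$.

\begin{theorem}\label{thm:VC}
For every $\nu\in\N$ there exists $\gamma(\nu)\in\N$ such that the following hold for every family $\mc F$ of subsets of $X$ with VC-dimension at most $\nu$.
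\begin{enumerate}[\rm(a)]
\item {\rm(Sauer \cite{sauer}, Shelah \cite{shelah})} $|\mc F|\leq(|X|+1)^\nu$.
\item {\rm(Haussler and Welzl \cite{HW})} Let $0<\varepsilon<1$ and $m\geq\gamma(\nu)\varepsilon^{-2}$. With probability at least $7/8$, a set obtained by $m$ independent uniform draws from $X$ meets every $F\in\mc F$ with $|F|>\varepsilon|X|$.
\end{enumerate}
\end{theorem}

The next lemma is the sampling argument of Clarkson and Shor \cite{CS}.

\begin{lemma}\label{lem:pairs}
Let $\mc F$ be a $c$-sparse family on $X$, and let $k>0$ be real. At most $3ck|X|$ two-element sets lie in a member of $\mc F$ of size at most $k$.
\end{lemma}

\begin{proof}
We may assume that $k\geq2$. Put each element in $Y$ independently with probability $1/k$. Each pair in question has the form $F\cap Y$ with probability at least $k^{-2}(1-1/k)^{k-2}\geq1/(3k^2)$. The expected number of pairs of this form is at most $c|X|/k$.
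\end{proof}

A \emph{packing} in a graph is a family of pairwise anticomplete connected sets. Given packings $\mc A,\mc B$ with disjoint unions, the \emph{trace} of $B\in\mc B$ is the set of members of $\mc A$ that are not anticomplete to $B$.

\begin{lemma}\label{lem:traces}
For every graph $H$ there exists $c\in\N$ with the following property. Let $\mc A,\mc B$ be packings in $G$ with disjoint unions. Assume either that $G$ has no $H$ induced minor, or that the members of $\mc A$ are singletons and $G$ has no induced proper subdivision of $H$.
\begin{enumerate}[\rm(a)]
\item The traces of the members of $\mc B$ form a $c$-sparse family on $\mc A$.
\item Let $d,k\in\N$. Suppose that the members of $\mc B$ are paths, and that each of their vertices has neighbors in at most $k$ members of $\mc A$. Then there exists $\mc A'\subseteq\mc A$ with $|\mc A'|\geq|\mc A|/(13cd^2k)$ such that no subpath of a member of $\mc B$ with at most $d$ vertices has neighbors in two members of $\mc A'$.
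\end{enumerate}
Moreover, if $\mf c$ is an ample constellation with no induced proper subdivision of $H$, then $w_L$ is $3c$-sparse for all $L\in\mc L_{\mf c}$.
\end{lemma}

\begin{proof}
By Mader's theorem \cite{mader}, there exists $c$ such that every graph with $n$ vertices and more than $cn$ edges has a subdivision of $H$ as a subgraph. If (a) fails for $\mc Y\subseteq\mc A$, then the graph of two-element traces on $\mc Y$ contains a subdivision $J$ of $H$. The members of $V(J)$, together with one member of $\mc B$ for each edge of $J$, form an induced minor model of $J$ with every edge subdivided once. So $H$ is an induced minor of $G$. If the members of $\mc A$ are singletons, then taking shortest paths through the chosen members of $\mc B$ gives an induced proper subdivision of $H$. This proves (a).

For (b), define the $i$th \emph{window} of a path $p_1\cdots p_m\in\mc B$ to be $p_i\cdots p_{\min\{i+d-1,m\}}$. According to $i$ modulo $d+1$, the windows form $d+1$ packings, and each window has a trace of size at most $dk$. Join two members of $\mc A$ if they lie in the trace of a common window. By (a) and Lemma~\ref{lem:pairs}, this graph has at most $3cdk(d+1)|\mc A|$ edges. Its average degree is thus at most $12cd^2k$, and Tur\'an's theorem gives the required stable set $\mc A'$.

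Finally, let $Y\subseteq S_{\mf c}$, and let $p_1,p_2,\dots$ be the vertices of $L$ with a neighbor in $Y$, in order. According to $i$ modulo $3$, the subpaths from $p_i$ to $p_{i+1}$ form three packings. Every edge of $\Gamma(w_L,Y)$ is the trace on $Y$ of one of these subpaths. By (a), there are at most $3c|Y|$ edges.
\end{proof}

\section{Layerings}\label{sec:layer}

A word $w$ \emph{excludes} a graph $H$ if no $\Gamma(w,X)$ has a subgraph isomorphic to $H$. Like sparsity, this property passes to factors. A \emph{layering} in a word $u$ is a sequence $Z_1,\dots,Z_h$ of disjoint non-empty subsets of $A(u)$ such that, whenever $i<j<k$, every factor of $u$ meeting $Z_i$ and $Z_k$ meets $Z_j$. Its \emph{length} is $h$ and its \emph{width} is $\max_i|Z_i|$.

\begin{lemma}\label{lem:layer}
For all $c,t\in\N$ there exists $a\in\N$ with the following property. Let $s\geq2$, and let $w$ be a $c$-sparse word that excludes $K_t$ and has at least $2^{s^a}$ letters. Then, in some factor of $w$, there is an interrupted set of size $s$, or a layering of length $s$ and width at most $16c$.
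\end{lemma}

As in \cite[Section 7]{CHS}, we use the fact that a letter either cuts a word into pieces with few letters, or is avoided by a factor with many letters. We try to build a layering one layer at a time. If we get stuck, we find a letter that is close to every member of a large set, although some factor contains the set and avoids the letter. Doing this $t$ times, in nested factors, produces $K_t$.

\begin{proof}
Suppose that neither outcome occurs in any factor. By a \emph{constant} we mean a positive integer independent of $w$, $s$ and the parameter $p$ below. For $p\geq2$ write $p^{[a]}=p^{s^a}$. Then $(p^{[a]})^{[a']}=p^{[a+a']}$, and every fixed polynomial in $p$ and $s$ is at most $p^{[a]}$ for some constant $a$. A set $U$ \emph{escapes} a letter $z$ \emph{in $u$} if some factor of $u$ contains $U$ and avoids $z$.

\sta{\label{st:escape} For every $\kappa\in\N$ there is a constant $a_\kappa$ as follows. Let $u$ be a factor of $w$, let $p\geq2$, and let $X\subseteq A(u)$ satisfy $k:=|X|/p^{[a_\kappa]}\geq1$. Then there exists $U\subseteq X$ with $|U|\geq k$ such that, for all $Z,U'\subseteq U$ with $1\leq|Z|\leq\kappa$ and $|U'|\geq|U|/p$, some subset of $U'$ of size at least $k$ escapes each letter of $Z$ in $u$.}

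First let $\kappa=1$. Choose $a_1$ so that $p^{[a_1]}\geq13cs(4p)^s$ for all $p,s\geq2$, and suppose that no set $U$ works. We construct sets $X=U_0\supseteq\dots\supseteq U_s$ with $|U_i|\geq|X|/(4p)^i$, letters $z_i\in U_{i-1}\setminus U_i$, and graphs $J_i$ in which every element of $U_i$ is a vertex of degree at most $12ck$.

Since $U_{i-1}$ does not work, there are $z_i\in U_{i-1}$ and $U'\subseteq U_{i-1}$ with $|U'|\geq|U_{i-1}|/p$ such that every factor of $u$ avoiding $z_i$ has fewer than $k$ letters in $U'$. Let $J_i$ be the graph on $U'$ in which two letters are adjacent if they lie in a common such factor. By Lemma~\ref{lem:pairs}, $J_i$ has at most $3ck|U'|$ edges. So at least $|U'|/2\geq2|X|/(4p)^i$ of its vertices have degree at most $12ck$. From these vertices, remove $z_i$ and the neighbors of $z_i$ in $J_1,\dots,J_{i-1}$, and call the remainder $U_i$. We have removed at most $13cks\leq|X|/(4p)^s$ letters, so $U_i$ is large enough.

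If $i<j<h$, then $z_j$ and $z_h$ are non-adjacent vertices of $J_i$. So every factor of $u$ containing both contains $z_i$. Hence $z_s<\dots<z_1$ is an interrupted set in $u$, a contradiction.

To pass from $\kappa$ to $\kappa+1$, let $a_{\kappa+1}=a_\kappa+a_1+1$ and $p'=p^{[a_\kappa]}$. Note that $p^{[a_{\kappa+1}]}\geq p'\cdot(p')^{[a_1]}$. Apply the case $1$ to $X$ and $p'$ to obtain a set $V$. Then apply the case $\kappa$ to $V$ and $p$ to obtain $U$. Given $Z$ and $U'$, write $Z=Z_0\cup\{z\}$ with $1\leq|Z_0|\leq\kappa$. By the choice of $U$, some subset of $U'$ of size at least $|V|/p'$ escapes each letter of $Z_0$. By the choice of $V$, this set has a subset of size at least $|X|/(p')^{[a_1]}$ that also escapes $z$. This proves \eqref{st:escape}.

\sta{\label{st:close} There is a constant $a'$ as follows. Let $u$ be a factor of $w$, let $p\geq2$, and let $X\subseteq A(u)$ with $|X|\geq p^{[a']}$. Then there are $z\in X$ and $V\subseteq X$ with $|V|\geq|X|/p^{[a']}$ such that $V$ escapes $z$ in $u$ and, for every $y\in V$, some factor of $u$ contains $y$ and $z$ and has at most $|V|/p$ letters in $V$.}

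Put
\[
\kappa=16c,\quad \varepsilon=\frac1{2\kappa p},\quad m=\lceil\gamma(2c+1)\varepsilon^{-2}\rceil,\quad p'=8(m+1)^\kappa,\quad P=(p')^{[a_\kappa]},
\]
where $\gamma$ is the function from Theorem~\ref{thm:VC}. Choose $a'$ so that $p^{[a']}\geq P^{s+1}$ for all $p,s\geq2$, and suppose that there are no such $z$ and $V$. Starting from $X_0=X$ and $Z_0=\varnothing$, we construct sets $X_i,Z_i\subseteq X_{i-1}$ for $i\in[s]$ such that
\begin{itemize}
\item $1\leq|Z_i|\leq\kappa$ and $|X_i|\geq|X|/P^i$;
\item $X_i$ escapes each letter of $Z_i$ in $u$; and
\item every factor of $u$ meeting $Z_{i-1}$ and $X_i$ meets $Z_i$.
\end{itemize}

Apply \eqref{st:escape} to $X_{i-1}$ and $p'$ to obtain $U$. Then $|U|\geq|X|/P^i\geq P\geq8m$. For $z\in Z_{i-1}$, let $V_z$ be the set of $y\in U$ such that some factor of $u$ contains $y$ and $z$ and has at most $\varepsilon|U|$ letters in $U$. This set escapes $z$, since $X_{i-1}$ does. If $|V_z|\geq|U|/(2\kappa)$, then $\varepsilon|U|\leq|V_z|/p$ and $|V_z|\geq|X|/P^{s+1}$, so $z$ and $V_z$ satisfy \eqref{st:close}. Hence the union $N$ of the sets $V_z$ has size at most $|U|/2$.

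Draw $y_0,\dots,y_m$ from $U$ uniformly and independently, and let $Y=\{y_1,\dots,y_m\}$. Let $D_j$ be the degree of $y_j$ in $\Gamma(u,Y\cup\{y_0\})$ if this letter was drawn only once, and let $D_j=0$ otherwise. Sparsity gives $\sum_jD_j\leq2c(m+1)$, so by symmetry $D_0$ has expectation at most $2c$. The event $y_0\in N$ has probability at most $1/2$. Each of the following has probability at most $1/8$: that $y_0\in Y$; that $D_0>\kappa$; and, by Theorem~\ref{thm:VC}(b), that some factor of $u$ with more than $\varepsilon|U|$ letters in $U$ avoids $Y$.

We can therefore fix a set $Y$ that meets all these factors, and for which at least $|U|/8$ letters $y\in U\setminus(N\cup Y)$ have degree at most $\kappa$ in $\Gamma(u,Y\cup\{y\})$. At least $|U|/p'$ of these letters have the same neighborhood. Let $U'$ be the set of them and let $Z_i$ be their neighborhood, which is non-empty by connectivity.

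Suppose that a factor $v$ of $u$ meets $Z_{i-1}$ and contains some $y\in U'$. Since $y\notin N$, the factor has more than $\varepsilon|U|$ letters in $U$, and so it meets $Y$. As $A(v)\cap(Y\cup\{y\})$ is connected in $\Gamma(u,Y\cup\{y\})$, it follows that $v$ meets $Z_i$. Finally, the choice of $U$ gives a set $X_i\subseteq U'$ with $|X_i|\geq|X_{i-1}|/P$ that escapes each letter of $Z_i$. This completes the construction.

The sets $Z_i$ are disjoint, because $Z_i\cap X_i=\varnothing$. If $h\geq i+2$, then $Z_h\subseteq X_{i+1}$. So a factor of $u$ meeting $Z_i$ and $Z_h$ meets $Z_{i+1}$, and by induction it meets every set in between. Thus $Z_1,\dots,Z_s$ is a layering of width at most $16c$, a contradiction. This proves \eqref{st:close}.
\medskip

For $j=t,t-1,\dots,0$ in turn, define
\[
p_j=16t\prod_{i=j+1}^t4p_i^{[a']}.
\]
Then $p_0\leq2^{[a]}=2^{s^a}$ for some constant $a$, and we show that this $a$ satisfies the lemma. Let $u_0=w$ and $X_0=A(w)$, so that $|X_0|\geq p_0$. For $i=1,\dots,t$, do the following.
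\begin{itemize}
\item Apply \eqref{st:close} to $u_{i-1}$, $X_{i-1}$ and $p_i$. This gives $z_i$ and $V_i$, and a factor $v_{i,y}$ of $u_{i-1}$ for each $y\in V_i$. Let $u_i$ be a factor of $u_{i-1}$ that contains $V_i$ and avoids $z_i$.
\item Let $J_i$ be the graph on $V_i$ obtained by joining each $y$ to the other letters of $V_i$ in $v_{i,y}$. It has at most $|V_i|^2/p_i$ edges, so at least half of its vertices have degree at most $4|V_i|/p_i$.
\item Let $X_i$ consist of these vertices, except for the neighbors of $z_i$ in $J_1,\dots,J_{i-1}$.
\end{itemize}
We check by induction that $|X_i|\geq|V_i|/4$. If this holds at the earlier steps, then $|X_{i-1}|\geq p_i^{[a']}$, so \eqref{st:close} does apply. Also $|V_j|\leq|V_i|p_j/(16t)$ for all $j<i$. Since $z_i\in X_j$, it has at most $4|V_j|/p_j\leq|V_i|/(4t)$ neighbors in $J_j$. Thus $|X_i|\geq|V_i|/2-|V_i|/4$, as claimed.

The letters $z_1,\dots,z_t$ are distinct. For $j<i$, consider the factor $v_{j,z_i}$, which contains $z_j$ and $z_i$. It avoids $z_h$ for $h<j$, because it is a factor of $u_h$. It avoids $z_h$ for $h>j$ with $h\neq i$, because $z_h$ and $z_i$ are non-adjacent in $J_j$. So $\Gamma(w,\{z_1,\dots,z_t\})$ is complete, although $w$ excludes $K_t$. This contradiction proves the lemma.
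\end{proof}

\section{From layerings to zigzagged sets}\label{sec:zig}

The first step costs only a polynomial.

\begin{lemma}\label{lem:tzig}
Let $s,t\geq2$. Put $h_1=s$ and $h_\kappa=(2sh_{\kappa-1})^t$ for $\kappa\geq2$. If a word $u$ excludes $K_t$ and has a layering of length $h_\kappa$ and width at most $\kappa$, then there is a $t$-zigzagged set of size $s$ in some factor of $u$.
\end{lemma}

\begin{proof}
We use induction on $\kappa$. A layering of width one is a $1$-zigzagged set. Let $\kappa\geq2$, and write $m=h_{\kappa-1}$ and $h=h_\kappa$. Say that a factor \emph{splits} a layer if it meets the layer without containing it. If a factor $v$ splits $m$ layers, then their intersections with $A(v)$ form a layering in $v$ of width at most $\kappa-1$, and we apply induction.

Otherwise, let $X$ consist of one letter from each layer, in the order of the layers. Every factor has fewer than $m$ holes in $X$. The sets $A(v)\cap X$ form a family of VC-dimension less than $t$, so by Theorem~\ref{thm:VC}(a) there are at most $(2h)^{t-1}$ different sets of holes. A uniformly random $s$-subset $Y$ of $X$ contains $t$ elements of a given set of holes with probability at most $(ms/h)^t$. Since $(2h)^{t-1}(ms/h)^t=1/2$, some choice of $Y$ is $t$-zigzagged in $u$.
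\end{proof}

The second step is where bandwidth enters, and it is the only place where we use Ramsey's theorem.

\begin{theorem}[Erd\H os and Rado \cite{ER}]\label{thm:ER}
For all $b,m\in\N$ there exists $a\in\N$ as follows. If $s\geq2$ and the $(b+1)$-subsets of a set of size at least $\twr_b(s^a)$ are colored red and blue, then some $m$-set has only red $(b+1)$-subsets, or some $s$-set has only blue ones.
\end{theorem}

\begin{lemma}\label{lem:band}
Let $b,t,H$ be as in Theorem~\ref{thm:upper}. There exists $a\in\N$ as follows. If $s\geq2$, the word $u$ excludes $H$, and $X$ is $t$-zigzagged in $u$ with $|X|\geq\twr_b(s^a)$, then some $s$-subset of $X$ is $(b-1)$-zigzagged in $u$.
\end{lemma}

\begin{proof}
Color a $(b+1)$-subset of $X$ red if some factor contains its first and last elements and avoids the other $b-1$. Color it blue otherwise. A set with only blue subsets is $(b-1)$-zigzagged. So, by Theorem~\ref{thm:ER}, it suffices to rule out a set $Y$ of size $t^4+t(t+1)$ with only red subsets. Split such a set into intervals
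\[
D_0<V_1<D_1<\dots<V_t<D_t,\qquad |D_i|=t,\quad |V_i|=t^3.
\]
Take $V(H)=[t]$, with $|i-j|\leq b$ for every edge $ij$. Choose $x_i\in V_i$ uniformly and independently.

\sta{\label{st:edge} For every edge $ij$ of $H$, the probability that $x_ix_j$ is not an edge of $\Gamma(u,\{x_1,\dots,x_t\})$ is at most $t^{-2}$.}

Let $i<j$, and condition on $Q=\{x_{i+1},\dots,x_{j-1}\}$. As $|Q|\leq b-1$, we can extend $Q\cup\{\min Y,\max Y\}$ to a $(b+1)$-subset of $Y$, which is red. So some factor contains $\min Y$ and $\max Y$ and avoids $Q$. It has fewer than $t$ holes, and hence it meets every $D_h$. Inside it, take a minimal factor $v$ meeting both $D_{i-1}$ and $D_j$. We make these choices as a function of $Q$ alone.

One end of $v$ is in $D_{i-1}$, the other is in $D_j$, and no further term is in either set. If $v$ contained a letter of $Y$ preceding $D_{i-1}$, then removing the end in $D_{i-1}$ would leave a factor with $t$ holes. Similarly, $v$ contains no letter of $Y$ beyond $D_j$. Thus $v$ avoids $x_h$ for all $h\notin\{i,j\}$. The letters of $V_i\cup V_j$ that are not in $v$ are holes, so there are fewer than $t$ of them. Therefore $v$ contains $x_i$ and $x_j$ with probability at least $1-t/t^3$. This proves \eqref{st:edge}.
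\medskip

Since $H$ has fewer than $t^2$ edges, some choice of $x_1,\dots,x_t$ gives a copy of $H$. This is impossible, as $u$ excludes $H$.
\end{proof}

\section{Completing the proof of Theorem~\ref{thm:upper}}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $c$ be given by Lemma~\ref{lem:traces} for $H$. We first treat a single word.

\sta{\label{st:word} There exists $a_0=a_0(H,b)$ such that every $3c$-sparse word that excludes $H$ and has at least $\twr_j(s^{a_0})$ letters has a factor in which some set of size $s$ is interrupted or $q$-zigzagged.}

A word that excludes $H$ also excludes $K_t$. For $(q,j)=(t,2)$, apply Lemma~\ref{lem:layer} with $s$ replaced by the number $h_{48c}$ of Lemma~\ref{lem:tzig}, which is polynomial in $s$. Then apply Lemma~\ref{lem:tzig}. For $(q,j)=(b-1,b+1)$, apply the case just proved with $s$ replaced by the number $\twr_b(s^a)$ of Lemma~\ref{lem:band}, and then apply that lemma. This proves \eqref{st:word}.
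\medskip

Let $n=\twr_j(s^{a_0})$ and $N=13cd^2rn$. For a suitable $a=a(H,b,r)$, we have
\[
f\geq rN^r+t^2n^t+2ln^s.
\]
Let $\mf c$ be an $(f,f)$-constellation for which outcome (a) fails. Keep only $N$ vertices of $S_{\mf c}$. Fewer than $rN^r$ paths have a vertex adjacent to $r$ of them, for otherwise $\mf c$ has an induced $K_{r,r}$. Discard these paths. By Lemma~\ref{lem:traces}(b), some set $S$ of $n$ of the kept vertices forms a $d$-ample constellation with the remaining paths. We now work in this constellation. By the same lemma, all its words $w_L$ are $3c$-sparse.

If $w_L$ does not exclude $H$, then some injection $\varphi:V(H)\to S$ embeds $H$ in $\Gamma(w_L,\varphi(V(H)))$. Suppose that $t^2$ paths give the same $\varphi$. As in \cite[Section 6]{CHS}, we can then realize each edge of $H$ by a route through a different path, using Observation~\ref{obs:dict}. This gives an induced proper subdivision of $H$, a contradiction. So at most $t^2n^t$ of the words fail to exclude $H$.

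This leaves at least $2ln^s$ paths $L$ to which \eqref{st:word} applies. Each yields a subpath $P_L$ and an ordered $s$-subset of $S$ that is interrupted or $q$-zigzagged in the word of $P_L$. For $l$ of these paths, both the ordered subset $X$ and the alternative are the same. By Observation~\ref{obs:dict}, the set $X$ and these $l$ subpaths form a constellation as in outcome (b).
\end{proof}

\section{A constellation at polynomial cost}\label{sec:poly}

It remains to prove Theorem~\ref{thm:poly}. We follow the plan of \cite[Section 9]{CHS}: first make the branch sets paths, then make them ample. Section~\ref{sec:sparse} allows both steps to be done with polynomial loss.

A \emph{model of order $N$} is a pair $(\mc A,\mc B)$ of packings with disjoint unions and $N$ members each, in which every member of $\mc B$ has trace $\mc A$. A graph has such a model exactly when it has a $K_{N,N}$ induced minor. One side of a model is \emph{clean} if its members are paths, and no subpath of a member with at most two vertices has neighbors in two members of the other side.

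\begin{theorem}[Chudnovsky, Hajebi and Spirkl {\cite[Theorem 9.4]{CHS}}]\label{thm:wall}
For every $r$ there exists $N_0$ such that every graph with a model of order $N_0$ in which both sides are clean has a $W_{r\times r}$ induced minor.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $G$ have no $W_{r\times r}$ induced minor and no induced $(k,k)$-constellation. Let $c$ be given by Lemma~\ref{lem:traces} for $W_{r\times r}$. For $N\geq k$, put $\alpha=52cN^2$. Choose $e=e(r)\in\N$ such that $N^e\geq\alpha^2+N(\alpha+1)^{2c+1}$ for all $N\geq2$.

In the next two claims, $(\mc A,\mc B)$ is a model of order $N^e$ with $N\geq k$, and $\mc A_0$ is a set of $\alpha$ members of $\mc A$. Traces are taken on $\mc A_0$. By Lemma~\ref{lem:traces}(a) and Theorem~\ref{thm:VC}(a), a packing inside the union of $\mc B$ has at most $(\alpha+1)^{2c+1}$ different traces.

\sta{\label{st:paths} There is a model $(\mc A',\mc B')$ of order $N$ in which $\mc A'\subseteq\mc A$ and the members of $\mc B'$ are paths.}

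Call $B\in\mc B$ \emph{poor} if every path in $B$ has a trace of size less than $N$. Suppose that $\binom\alpha2$ members are poor. Assign a different one to each pair from $\mc A_0$, and choose in it a path whose trace contains that pair. Lemmas~\ref{lem:traces}(a) and~\ref{lem:pairs} give $\binom\alpha2\leq3cN\alpha$, which is false. So at least $N(\alpha+1)^{2c+1}$ members of $\mc B$ contain a path with a trace of size at least $N$. Choose one such path in each. Then $N$ of these paths have the same trace. This proves \eqref{st:paths}.

\sta{\label{st:cleanside} If all members of $\mc A$ and $\mc B$ are paths, then there is a model $(\mc A',\mc B')$ of order $N$, with $\mc A'\subseteq\mc A$ and $\mc B'\subseteq\mc B$, in which $\mc B'$ is clean.}

From each member of $\mc B$ that has a vertex with a trace of size at least $k$, choose one such vertex. No $k$ of the chosen vertices have the same trace, for together with $k$ paths from that trace they would form a $(k,k)$-constellation. So at most $k(\alpha+1)^{2c+1}$ vertices are chosen, and there is a set $\mc B'$ of $N$ members of $\mc B$ with no such vertex. Apply Lemma~\ref{lem:traces}(b) to $\mc A_0$ and $\mc B'$ with $d=2$. Since $\alpha/(52ck)\geq N$, this gives $\mc A'$ and proves \eqref{st:cleanside}.
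\medskip

Let $N=\max\{k,N_0\}$, and suppose that $G$ has a model of order $N^{e^4}$. Apply \eqref{st:paths} to each side in turn, and then \eqref{st:cleanside} to each side in turn. Each application preserves what the earlier ones achieved. We obtain a model of order $N$ with both sides clean, contrary to Theorem~\ref{thm:wall}. Since $N^{e^4}\leq k^a$ for some $a=a(r)$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAKST} P. Aboulker, I. Adler, E. J. Kim, N. L. D. Sintiari and N. Trotignon. On the tree-width of even-hole-free graphs. \emph{European J. Combin.} 98 (2021), 103394.

\bibitem{bing} R. H. Bing. A homogeneous indecomposable plane continuum. \emph{Duke Math. J.} 15 (1948), 729--742.

\bibitem{BL} B. Bollob\'as and I. Leader. Compressions and isoperimetric inequalities. \emph{J. Combin. Theory Ser. A} 56 (1991), 47--62.

\bibitem{bonamy} M. Bonamy, \'E. Bonnet, H. D\'epr\'es, L. Esperet, C. Geniet, C. Hilaire, S. Thomass\'e and A. Wesolek. Sparse graphs with bounded induced cycle packing number have logarithmic treewidth. \emph{J. Combin. Theory Ser. B} 167 (2024), 215--249.

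\bibitem{BDH} \'E. Bonnet, B. Duhamel and R. Hickingbotham. Excluding a forest induced minor. arXiv:2512.01857, 2025.

\bibitem{CHS} M. Chudnovsky, S. Hajebi and S. Spirkl. Induced subgraphs and tree decompositions XVI. Complete bipartite induced minors. arXiv:2410.16495, 2024.

\bibitem{CHS18} M. Chudnovsky, S. Hajebi and S. Spirkl. Induced subgraphs and tree decompositions XVIII. Obstructions to bounded pathwidth. arXiv:2412.17756, 2024.

\bibitem{CS} K. L. Clarkson and P. W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4 (1989), 387--421.

\bibitem{davies} J. Davies. Construction in an Oberwolfach report, 2022. DOI: 10.4171/OWR/2022/1.

\bibitem{ER} P. Erd\H os and R. Rado. Combinatorial theorems on classifications of subsets of a given set. \emph{Proc. London Math. Soc. (3)} 2 (1952), 417--439.

\bibitem{hajebi} S. Hajebi. Polynomial bounds for pathwidth. arXiv:2510.19120, 2025.

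\bibitem{HW} D. Haussler and E. Welzl. $\varepsilon$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2 (1987), 127--151.

\bibitem{mader} W. Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math. Ann.} 174 (1967), 265--268.

\bibitem{MS} D. Mubayi and A. Suk. Off-diagonal hypergraph Ramsey numbers. \emph{J. Combin. Theory Ser. B} 125 (2017), 168--177. arXiv:1505.05767.

\bibitem{pohoata} A. C. Pohoata. Unavoidable induced subgraphs of large graphs. Senior thesis, Princeton University, 2014.

\bibitem{sauer} N. Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A} 13 (1972), 145--147.

\bibitem{shelah} S. Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.} 41 (1972), 247--261.

\end{thebibliography}

\end{document}
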